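# Unique prime decompositions of Lefschetz fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $g\ge2$ and $m\ge2$ we construct genus $g$ Lefschetz fibrations, on infinitely many minimal 4-manifolds, all of whose decompositions into indecomposable summands consist of the same $m$ fibrations up to isomorphism. We also settle the case $m=1$ for $g\ge4$. The method for that case shows that the possible divisibilities of the fiber class are exactly the divisors of $g-1$.

## 1. Introduction

A *fibration* is a relatively minimal Lefschetz fibration $f:X\to S^2$ of genus $g\ge2$, with at least one critical point and at most one on each fiber. We write $F$ for a regular fiber. A fibration is *prime* if it is not a fiber sum of two fibrations. Every fibration is a fiber sum of primes.

We say that $f$ has a **unique prime decomposition** if any two expressions of $f$ as a fiber sum of primes, with arbitrary gluings, have the same number of summands, and the summands are isomorphic as Lefschetz fibrations after reordering.

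### Previous results

Baykur [B, Theorem 3] constructed, for $m\ge2$ and $g\notin\{2,3,4,5,7,9,11,13\}$, fibrations on infinitely many minimal 4-manifolds with a weaker uniqueness property. Only decompositions with exactly $m$ summands are compared, and only the diffeomorphism types of their total spaces are determined. He notes that decompositions with other numbers of prime summands are not excluded.

His examples are self-sums, and he asks for examples with $g>2$ that are not [B, §4]. Genus 2 examples with two different summands, again unique up to diffeomorphism, appear in [B] and [P].

The case $m=1$ asks for prime fibrations on minimal 4-manifolds. Akhmedov and Monden [AM] proved that one exists in genus 2. Recently Baykur and Hamada [BH] found fibrations without sections in genera 7 and 9. Their genus 9 examples have no spherical multisections, so they have a minimal prime summand by the argument of §6 below. I know of no earlier infinite family of minimal primes of fixed genus.

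### New results

Let $M_{g,h}$ be the prime fibration on $(\Sigma_h\times S^2)\#\,4(g+1-2h)\overline{\mathbb{CP}}{}^2$ recalled in Lemma 2. Baykur's summands have these total spaces with $h=\lfloor g/2\rfloor$.

**Theorem A.** *Let $g\ge2$ and $m\ge2$, or let $g\ge4$ and $m=1$. There are infinitely many pairwise non-homotopy-equivalent minimal symplectic 4-manifolds, each carrying a genus $g$ fibration that has a unique prime decomposition, with $m$ summands. For $m\ge2$ the summands may be any prescribed $M_{g,h_1},\dots,M_{g,h_m}$ with $1\le h_i\le g/2$.*

For $m\ge2$ this removes all the excluded genera, determines the number of summands, and replaces diffeomorphism by isomorphism of fibrations. It follows from a general theorem.

Let $\mathrm{Mod}$ be the mapping class group of the fiber $\Sigma$, and let $\mathcal{PML}$ be its space of projective measured laminations. The *vanishing cycles* of $f$ are the curves in a monodromy factorization together with all their images under the monodromy group $G$. Call $f$ **sparse** if its vanishing cycles are not dense in $\mathcal{PML}$ and, when $g=2$, the hyperelliptic involution is not in $G$. For example, every hyperelliptic fibration of genus at least 3 is sparse.

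**Theorem B.** *Let $f_1,\dots,f_m$, $m\ge2$, be sparse fibrations of genus $g$. The gluing maps of any fiber sum of $f_1,\dots,f_m$ can be changed by elements of the Torelli group so that the resulting fibration $f$ has these properties:*

1. *Its monodromy group is the free product of those of the $f_i$.*
2. *Up to order and isomorphism of the summands, its prime decompositions are exactly the unions of prime decompositions of $f_1,\dots,f_m$.*

*Infinitely many non-isomorphic $f$ arise in this way. In particular, if the $f_i$ are prime, then $f$ has a unique prime decomposition.*

For $g\ge3$, one copy of $M_{g,0}$ and $m-1$ copies of $M_{g,1}$ give uniquely decomposing fibrations that are not self-sums. This solves Baykur's problem in every genus $g>2$.

Some hypothesis on the summands is needed. The standard genus 2 fibrations with 20 and 30 singular fibers are prime and have full monodromy. Any fiber sum of three copies of the first is isomorphic to a fiber sum of two copies of the second [Au].

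The case $m=1$ comes from the first part of the next theorem. The second part follows from the same construction.

**Theorem C.**

1. *For all $g\ge4$ and $k\ge0$ there is a prime genus $g$ fibration on a minimal 4-manifold $X$ such that every map to $X$ from a closed connected oriented surface of genus at most $k$ has intersection number zero with $F$.*
2. *Let $g\ge3$ and $d\ge1$. There is a genus $g$ fibration whose fiber class has divisibility exactly $d$ in $H_2(X;\mathbb Z)/\mathrm{torsion}$ if and only if $d\mid g-1$. In that case $X$ can be chosen simply connected.*

Part (2) disproves the assertion [St2, Theorem 1.4] that the fiber class is always primitive. A gap in its proof was pointed out in the appendix of [B], and the assertion is left open in [BH]. Part (2) also gives fibrations without sections in every genus $g\ge3$, and without 2-sections in every genus $g\ge4$. The latter answers [BH, Question 21] negatively.

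I do not settle the case $m=1$ of Theorem A for $g=2,3$.

## 2. Preliminaries

A *relator* is a nonempty sequence $W=(t_{c_1},\dots,t_{c_n})$ of right-handed Dehn twists about essential curves, with product $1$ in $\mathrm{Mod}$. Isomorphism classes of fibrations correspond to relators up to Hurwitz moves and global conjugation [GS]. Fiber sums correspond to concatenations $W_1^{\theta_1}\cdots W_m^{\theta_m}$, where $W^\theta$ is obtained by applying $\theta\in\mathrm{Mod}$ to every curve.

We use three known theorems.

* A fibration with a section of square $-1$ is prime [St1, Sm].
* The curves of any relator fill $\Sigma$ [Sm]. Hence only finitely many mapping classes fix all of them.
* The total space of a fiber sum of two fibrations is minimal [U, B].

We also use the following standard facts [FLP, FM, MP].

* The space $\mathcal{PML}$ is compact and every $\mathrm{Mod}$-orbit is dense. Geometric intersection number $I(\cdot,\cdot)$ is continuous and bihomogeneous on measured laminations.
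* A pseudo-Anosov class acts on $\mathcal{PML}$ with north–south dynamics. If $\lambda$ is one of its two fixed points, then $\lambda$ is not a curve, and $I(\lambda,\nu)>0$ unless $\nu$ is a multiple of $\lambda$. The fixed sets of two pseudo-Anosov classes are equal or disjoint.
* The Torelli group contains pseudo-Anosov classes.
* The center of $\mathrm{Mod}$ is trivial for $g\ge3$, and is generated by the hyperelliptic involution for $g=2$.

We write $|\mu|$ for the length of $\mu$ in a fixed hyperbolic metric.

**Lemma 1.** *The fixed set in $\mathcal{PML}$ of a noncentral mapping class is closed and nowhere dense.*

*Proof.* Suppose $\gamma$ fixes a nonempty open set $U$ pointwise. Choose finitely many curves whose twists generate $\mathrm{Mod}$. Move them into $U$ by a power of a pseudo-Anosov class whose attracting point lies in $U$. Then $\gamma$ commutes with a generating set, so it is central. ∎

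If a monodromy group commutes with a noncentral class $\iota$, then $\iota$ fixes every vanishing cycle, because $\iota t_c\iota^{-1}=t_{\iota(c)}$. By Lemma 1 the vanishing cycles are then not dense.

Fibrations of the following kind are well known from the work of Matsumoto, Cadavid, Korkmaz and Gurtas; see [K, FS]. We include a construction that exhibits the properties we need.

**Lemma 2.** *Let $0\le h\le g/2$ and $(g,h)\ne(2,0)$. There is a prime sparse genus $g$ fibration $M_{g,h}$, with a section, on $(\Sigma_h\times S^2)\#\,4(g+1-2h)\overline{\mathbb{CP}}{}^2$. There is a degree two map $q:\Sigma\to\Sigma_h$, surjective on $\pi_1$, such that the vanishing cycles normally generate $\ker q_*$.*

*Proof.* Put $n=g+1-2h\ge1$. Choose a simple branched cover $p:C\to\mathbb P^1$ of degree $2n$, where $C$ has genus $h$ and $0,\infty$ are regular values. The curve
$$B=\{(x,t):p(x)=t^2\}\subset C\times\mathbb P^1$$
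is smooth, and $\mathcal O(B)=p^*\mathcal O(1)\boxtimes\mathcal O(2)$ is a square. Let $X$ be a double cover of $C\times\mathbb P^1$ branched along $B$, and let $f:X\to\mathbb P^1$ be the projection.

A regular fiber is a double cover $q:\Sigma\to C$ branched at $2n$ points, so it has genus $g$. Each singular fiber has one critical point, with local model $y^2=x^2-s$. Its normalization is a double cover of $C$ branched at $2n-2$ points. This can be disconnected only if $n=1$, and then both components have genus $h\ge1$. So $f$ is a fibration.

The general fiber of $X\to C$ is a sphere. Over each of the $4n$ points of $p^{-1}\{0,\infty\}$ the fiber is a pair of $(-1)$-spheres, each a section of $f$. This identifies $X$, shows that $f$ is prime, and gives $\pi_1X\cong\pi_1C$. Since $f$ has a section, $\pi_1X$ is the quotient of $\pi_1\Sigma$ by the vanishing cycles.

The deck involution of $q$ commutes with the monodromy and is noncentral, so the vanishing cycles are not dense. If $g=2$, the monodromy fixes $q^*H^1(C)\neq0$ pointwise, so it does not contain the hyperelliptic involution. ∎

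## 3. Proof of Theorem B

The first lemma adapts the proper discontinuity argument of McCarthy and Papadopoulos [MP].

**Lemma 3.** *Let $G$ be the monodromy group of a sparse fibration. There is a nonempty open set $U\subset\mathcal{PML}$, containing no vanishing cycle, such that $\gamma U\cap U=\emptyset$ for all $\gamma\in G\setminus\{1\}$.*

*Proof.* Let $c_1,\dots,c_n$ be the curves of a relator, and let $\Lambda$ be the closure of the set of vanishing cycles. Choose a pseudo-Anosov fixed point outside $\Lambda$. By compactness it has a compact neighborhood $U_0$, disjoint from $\Lambda$, such that
$$I(\mu,\nu)\ge\varepsilon|\mu||\nu|\qquad([\mu]\in U_0,\ [\nu]\in\Lambda)$$
for some $\varepsilon>0$. There is also a constant $C$ with $I(\mu,\nu)\le C|\mu||\nu|$ for all $\mu,\nu$.

Suppose $\gamma\in G$ and $[\mu],[\gamma\mu]\in U_0$. Replacing $(\gamma,\mu)$ by $(\gamma^{-1},\gamma\mu)$ if necessary, assume $|\gamma\mu|\le|\mu|$. For each $j$,
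$$\varepsilon|\mu|\,|\gamma^{-1}c_j|\le I(\mu,\gamma^{-1}c_j)=I(\gamma\mu,c_j)\le C|\mu||c_j|.$$
Thus there are only finitely many possibilities for each curve $\gamma^{-1}c_j$. Since the $c_j$ fill, the set $D=\{\gamma\in G:\gamma U_0\cap U_0\ne\emptyset\}$ is finite.

No element of $D\setminus\{1\}$ is central in $\mathrm{Mod}$. By Lemma 1, some interior point of $U_0$ is moved by all of them. Take $U$ to be a small neighborhood of that point. ∎

**Lemma 4.** *For nonempty open sets $U,O\subset\mathcal{PML}$ there is a Torelli element $\tau$ with $\tau(\mathcal{PML}\setminus U)\subset O$.*

*Proof.* The Torelli group is normal, so the attracting points of its pseudo-Anosov elements are dense, as are the repelling points. Choose such an element $\psi_1$ with repelling point in $U$. Choose another, $\psi_2$, with attracting point in $O\setminus\mathrm{Fix}(\psi_1)$. Their fixed sets are disjoint. So $\tau=\psi_2^{\,l}\psi_1^{\,k}$ works when $k$, and then $l$, are large. ∎

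The next proof uses transversality in the manner of Stallings's proof of Grushko's theorem.

**Lemma 5.** *Let $G=G_1*\cdots*G_m$ be a subgroup of $\mathrm{Mod}$. Let $V$ be a prime relator, each letter of which is $G$-conjugate into some $G_i$. Then all letters of $V$ lie in a single conjugate $\gamma G_i\gamma^{-1}$ with $\gamma\in G$.*

*Proof.* Take a star-shaped tree with $m$ edges and attach a $K(G_i,1)$ at its $i$-th leaf. The resulting space $K$ has fundamental group $G$. Let $S$ be the base sphere of $V$ with small open discs about the critical values removed.

Realize the monodromy by a map $u:S\to K$. By hypothesis we can homotope $u$ so that each boundary circle maps into one of the $K(G_i,1)$. Make $u$ transverse to the midpoints of the $m$ edges. Their preimage is a finite union of disjoint circles in the interior of $S$, each with trivial monodromy.

A circle with critical values on both sides would express $V$ as a fiber sum. So each circle bounds a disc in $S$. Remove the interiors of the outermost such discs. The remaining surface is connected, its fundamental group surjects onto $\pi_1S$, and it maps into the closure of one component of $K\setminus\{\text{midpoints}\}$. Hence the monodromy group of $V$ is conjugate into one $G_i$. ∎

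*Proof of Theorem B.* Absorb the given gluing maps into relators $W_1,\dots,W_m$ for the $f_i$. Fix $L>0$ and distinct pseudo-Anosov fixed points $\lambda_1,\dots,\lambda_m$. Choose disjoint open neighborhoods $O_i$ of the $\lambda_i$, not covering $\mathcal{PML}$, such that
$$I(a,b)>L\quad\text{for all curves }a\in O_i,\ b\in O_j,\ i\ne j. \tag{1}$$
This is possible because $I(a,b)\ge\varepsilon|a||b|$ on small neighborhoods, and these can be shrunk to exclude the finitely many curves below any given length.

Let $U_i$ be given by Lemma 3 for $W_i$. By Lemma 4 choose Torelli elements $\tau_i$ with $\tau_i(\mathcal{PML}\setminus U_i)\subset O_i$. Replace $W_i$ by $W_i^{\tau_i}$, and let $G_i$ be its monodromy group. All vanishing cycles of $W_i$ now lie in $O_i$. Since $\mathcal{PML}\setminus O_i\subset\tau_iU_i$, we also have
$$\gamma(\mathcal{PML}\setminus O_i)\subset O_i\qquad(\gamma\in G_i\setminus\{1\}). \tag{2}$$
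Let $f$ be the fibration of $W=W_1\cdots W_m$, with monodromy group $G$.

*The free product.* By (2), a nonempty reduced word in the $G_i$ sends any point outside $\bigcup O_i$ into $\bigcup O_i$. Hence $G=G_1*\cdots*G_m$.

*Prime decompositions.* Prime decompositions of the $f_i$ clearly combine to give one of $f$. Conversely, a prime decomposition of $f$ gives a Hurwitz equivalence
$$W_1\cdots W_m\sim V_1\cdots V_s,$$
where the $V_j$ are prime relators and any global conjugation has been absorbed into them. Every letter on the right is $G$-conjugate to a letter on the left. By Lemma 5, $V_j$ lies in $\gamma_jG_{i(j)}\gamma_j^{-1}$ for some $\gamma_j\in G$ and some index $i(j)$.

Let $\kappa_i:G\to G_i$ be the retraction that kills the other free factors. Apply $\kappa_i$ to every letter of a sequence and delete the letters that become trivial. This operation turns each Hurwitz move into a Hurwitz move or into no change. Therefore
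$$W_i\sim\prod_{j:\ i(j)=i}\kappa_i(V_j).$$
For $i(j)=i$, the sequence $\kappa_i(V_j)$ is the global conjugate of $V_j$ by $\kappa_i(\gamma_j)\gamma_j^{-1}$, so it defines the same prime fibration. Thus the $V_j$ with $i(j)=i$ form a prime decomposition of $f_i$.

*Infinitely many isomorphism classes.* Up to global conjugation, every relator of $f$ contains a $G$-translate of a curve $c_1$ of $W_1$ and a $G$-translate of a curve $c_2$ of $W_2$. Their intersection number is $I(c_1,\gamma c_2)$ for some $\gamma\in G$.

Write $\gamma=g_1\gamma'g_2$, where $g_1\in G_1$, $g_2\in G_2$, and $\gamma'$ is a possibly empty reduced word that neither begins in $G_1$ nor ends in $G_2$. Then $g_1^{-1}c_1\in O_1$, while (2) gives $\gamma'g_2c_2\in O_j$ for some $j\ne1$. By (1), every relator of $f$ contains two curves with intersection number greater than $L$. Letting $L\to\infty$ gives infinitely many isomorphism classes. ∎

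## 4. Proof of Theorem A for $m\ge2$

Let $W_i$ be a relator of $M_{g,h_i}$. Let $E_i\subset H^1(\Sigma;\mathbb Q)$ be the space of classes vanishing on its vanishing cycles. By Lemma 2, $E_i=q^*H^1(\Sigma_{h_i};\mathbb Q)$ is a symplectic subspace of dimension $2h_i>0$. After conjugating the $W_i$, we may assume that all $E_i$ contain the same primitive integral class $u$.

Since $2h_1+2h_2\le2g$, some element of $\mathrm{Sp}_{2g}(\mathbb Q)$ carries $E_2$ into the symplectic complement of $E_1$. Thus $E_1\cap AE_2=0$ is a nonempty Zariski open condition on $A\in\mathrm{Sp}_{2g}$.

For each prime number $\ell$, the level $\ell$ congruence subgroup of $\mathrm{Sp}_{2g}(\mathbb Z)$ is Zariski dense, so it contains such an $A$. Conjugate $W_2$ by a mapping class inducing $A$, and then apply Theorem B. This last step does not change the homology classes of the curves in the relator.

The resulting fibration has a unique prime decomposition with the prescribed summands. Its total space $X_\ell$ is minimal because it is a fiber sum. It has a section, so $H_1(X_\ell;\mathbb Z)$ is the quotient of $H_1(\Sigma;\mathbb Z)$ by the vanishing cycles. This group is finite because $E_1\cap AE_2=0$. It surjects onto $\mathbb Z/\ell$ because $u\bmod\ell$ vanishes on every vanishing cycle. As $\ell$ varies, infinitely many homotopy types occur. ∎

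## 5. Prescribing the meridian of a fiber

### 5.1. The meridian and good curves

Fix $*\in\Sigma$. Put $\pi=\pi_1(\Sigma,*)$ and $\mathrm{Mod}_*=\mathrm{Mod}(\Sigma,*)\subset\mathrm{Aut}(\pi)$. The kernel of $\mathrm{Mod}_*\to\mathrm{Mod}$ consists of the point pushes, which are the inner automorphisms $\mathrm{inn}(w)$, $w\in\pi$.

Let $\rho:\pi\to\Gamma$ be an epimorphism, and put $\mathrm{Stab}(\rho)=\{\phi\in\mathrm{Mod}_*:\rho\phi=\rho\}$. The *value* of a loop is its image under $\rho$. A loop or curve is *null* if its value is trivial. If an oriented curve $c$ has central value $z$, then
$$\rho(t_c(v))=\rho(v)\,z^{\langle c,v\rangle}, \tag{3}$$
with the appropriate sign convention for algebraic intersection. In particular, twists about null curves lie in $\mathrm{Stab}(\rho)$.

A *$\rho$-relator* is a relator $W$ all of whose curves are null. Choose representatives of these curves avoiding $*$. The product of their twists in $\mathrm{Mod}_*$ is $\mathrm{inn}(w)$ for a unique $w$. Define
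$$\omega(W)=\rho(w).$$

This is the image in $\Gamma$ of the point-pushing obstruction of Baykur and Hamada. They show [BH, §§2.1–2.2] that the class of $w$ in
$$\pi_1(X\setminus F)=\pi/\langle\!\langle c_1,\dots,c_n\rangle\!\rangle$$
is independent of the representatives and invariant under Hurwitz moves. They also show that it is central and equals the suitably oriented meridian of $F$. In particular, $\omega(W)=1$ if there is a section. The definition gives $\omega(WW')=\omega(W)\omega(W')$.

Call a curve **good** for $\rho$ if it occurs in a $\rho$-relator with $\omega=1$. Let $N_\rho\subset\mathrm{Mod}_*$ be generated by the twists about all curves in $\Sigma\setminus\{*\}$ whose isotopy class in $\Sigma$ is good.

For $\phi\in\mathrm{Mod}_*$, a curve $c$ is good for $\rho\phi$ exactly when $\phi(c)$ is good for $\rho$. Hence
$$N_{\rho\phi}=\phi^{-1}N_\rho\,\phi, \tag{4}$$
and $N_\rho$ is normal in $\mathrm{Stab}(\rho)$. Since $t_at_b(a)=b$ when $a$ and $b$ meet once, we also have:

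> **(G)** A null curve that meets a good curve exactly once is good.

The next lemma is the usual device for removing negative twists; compare [ABKP].

**Lemma 6.** *If a good curve exists and $\mathrm{inn}(w)\in N_\rho$, then some $\rho$-relator has $\omega=\rho(w)$.*

*Proof.* The subgroup $J=\mathrm{inn}(\ker\rho)$ is normal in $\mathrm{Stab}(\rho)$. If $c$ is good, a $\rho$-relator containing $c$ with $\omega=1$ expresses $t_c^{-1}$, modulo $J$, as a product of right-handed twists about null curves. Make these substitutions in a word for $\mathrm{inn}(w)$ in the generators of $N_\rho$. Append a $\rho$-relator with $\omega=1$ to ensure that the word is nonempty. ∎

### 5.2. Finding good curves

Fix generators $x_1,\dots,x_r$ of $\Gamma$, with $r\ge1$. For the rest of §5 assume
$$g\ge\max(2r,\ r+2).$$
A tuple in $\Gamma$ is *standard* if it is Nielsen equivalent to $(x_1,\dots,x_r,1,\dots,1)$. Adding any entry to a standard tuple gives a standard tuple.

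A *basis* is the image $a_1,b_1,\dots,a_g,b_g$ of the usual geometric generators of $\pi$ under an element of $\mathrm{Mod}_*$. It comes with disjoint one-holed tori $T_i\subset\Sigma\setminus\{*\}$, its *handles*. We also write $a_i,b_i$ for the corresponding curves in $T_i$, which meet once. The basis is *adapted* to $\rho$ if every $b_i$ is null. Its *tuple* is then $(\rho(a_1),\dots,\rho(a_g))$.

Every Nielsen move on the tuple is realized by a change of adapted basis, using the usual interchanges, flips and slides of handles. Moves not involving the $i$-th entry can be made while keeping $T_i$ fixed. The $i$-th entry can be multiplied by any word in the others while keeping the curve $b_i$ fixed.

**Lemma 7.** *If deleting the $i$-th entry from the tuple of an adapted basis leaves a standard tuple, then $b_i$ is good.*

*Proof.* By the moves just described, we may assume that the curve is $b_g$ and the tuple is $(x_1,\dots,x_r,1,\dots,1)$. Any two pairs $(\rho,b_g)$ of this form differ by an element of $\mathrm{Mod}_*$. It therefore suffices to find one epimorphism and one good curve satisfying the hypothesis.

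Take $M_{g,r}$ and its map $q:\Sigma\to\Sigma_r$. Since $g>r$, some curve $c$ of its relator is nonseparating. Let $S$ be the closed surface obtained by surgery on $c$. Since $q(c)$ is nullhomotopic, $q$ induces a degree two map $S\to\Sigma_r$. The image $H$ of $\pi_1S$ thus has index at most two.

There is an epimorphism $e$ from $\pi_1\Sigma_r$ to the free group $F_r$ with $e(H)=F_r$. Indeed, kill the $b$-generators of a geometric basis of $\Sigma_r$, choosing the first of them outside $H$ if $H$ is proper.

Every epimorphism from a closed orientable surface group to a free group factors through a handlebody bounded by the surface [J, LR]. By Nielsen's theorem, every generating tuple of $F_r$ is Nielsen equivalent to the given free basis followed by trivial entries. Apply these facts to $\pi_1S\to F_r$, and extend the resulting basis of $S$ to a basis of $\Sigma$ with $b_g=c$.

This basis satisfies the hypothesis for $\rho=(F_r\to\Gamma)\circ e\circ q_*$. The relator of $M_{g,r}$ is a $\rho$-relator, and $\omega=1$ because there is a section. So $c$ is good. ∎

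**Lemma 8.** *Let $Y$ be a connected oriented surface containing curves $a,b$ that meet once. If a homomorphism from $\pi_1Y$ kills $a$ and $b$, its kernel is normally generated by $b$ and by simple closed curves in the kernel that meet $b$ exactly once.*

*Proof.* We have $\pi_1Y/\langle\!\langle b\rangle\!\rangle=A*\langle a\rangle$, where $A$ is the fundamental group of $Y$ surgered along $b$. In this quotient the kernel is normally generated by the elements $as$, where $s$ ranges over the elements of $A$ in the kernel, including $s=1$.

Cut along $b$, slide one of the two new boundary circles around $s$, and reglue. This takes $a$ to a simple closed curve that meets $b$ once and represents $as$, up to conjugacy, in the quotient. ∎

### 5.3. Pushing feet and handles

Fix an adapted basis and an index $i$. We use two kinds of disc-pushing maps.

* For a *foot push* of $b_i$, let $R$ be $\Sigma$ cut along $b_i$, and let $\delta$ be one of its two boundary circles.
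* For a *handle push* of $T_i$, let $R=\Sigma\setminus\operatorname{int}T_i$ and $\delta=\partial T_i$.

In either case form $\overline R$ by capping $\delta$ with a disc and deleting $*$. Base $\pi_1\overline R$ in this disc, and fix a path to $*$. Since $\delta$ is null, $\rho$ induces a homomorphism $\pi_1\overline R\to\Gamma$, also denoted $\rho$.

Dragging the disc around $v\in\pi_1\overline R$ defines $P(v)\in\mathrm{Mod}_*$ up to powers of $t_\delta$. This twist commutes with all such pushes. Up to its powers, $P$ is an anti-homomorphism with the following standard properties (see [FM, §4.2]).

**(P1)** For a simple loop $s$, we have $P(s)=t_{s'}t_{s''}^{-1}$, where $s',s''$ are the parallel copies of $s$ on the two sides of the disc.

**(P2)** If a homeomorphism $\phi$ of $R$ fixes $\partial R$ and $*$, then $\phi P(v)\phi^{-1}=P(\phi(v))$.

**(P3)** The homomorphism $\rho P(v)$ agrees with $\rho$ on loops in $R$, because $P(v)$ becomes isotopic to the identity after capping $\delta$. The basis remains adapted to $\rho P(v)$, and only its $i$-th entry can change. A handle push conjugates this entry. A foot push multiplies it by $\rho(v)^{\pm1}$, for a suitable base path.

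**Lemma 9.** *Suppose an adapted basis and indices $i\ne j$ satisfy*

> $(\star)$ *$\rho(a_j)=1$, and deleting entries $i$ and $j$ leaves a standard tuple.*

*Then:*

*(a) Every foot push of $b_i$ along a null loop lies in $N_\rho$.*

*If also $\rho(a_i)=1$, then:*

*(b) Every handle push of $T_i$ along a null loop lies in $N_\rho$.*

*(c) Some $\sigma\in N_\rho$ interchanges $T_i$ and $T_j$.*

*(d) Every handle push of $T_i$ along a loop with value in $[\Gamma,\Gamma]$ lies in $N_\rho$.*

*Proof.* We prove (a) and (b) together. Let $v$ be any loop and put $\rho'=\rho P(v)$. By (P3), the hypotheses also hold for $\rho'$. By Lemma 7, $b_i$ and $b_j$ are good for $\rho'$. By (G), so is $a_j$, and in case (b) so is $a_i$.

Taking $v=1$ shows that $t_\delta\in N_\rho$, since $t_\delta=t_{b_i}$ in case (a) and $t_\delta=(t_{a_i}t_{b_i})^6$ in case (b). So the ambiguity in $P$ is harmless.

By Lemma 8, the kernel of $\rho$ on $\pi_1\overline R$ is normally generated by $b_j$ and by null simple curves meeting $b_j$ once. Let $s$ be one of these curves. Make it a simple based loop using an arc from the capping disc that avoids $b_j$, or that avoids $a_j$ if $s=b_j$.

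The curves $s',s''$ in (P1) are null for $\rho'$. Each meets $b_j$, respectively $a_j$, exactly once. Hence $t_{s'}t_{s''}^{-1}\in N_{\rho'}$ by (G). By (4),
$$P(v)P(s)P(v)^{-1}\in N_\rho.$$
Every push along a null loop is a product of such elements, their inverses and powers of $t_\delta$. This proves (a) and (b).

For (c), let $Y$ be a regular neighborhood of $T_i$, $T_j$ and an arc joining them, avoiding $*$. It is a genus two surface with one boundary circle, and all its loops are null. Its mapping class group is generated by twists about nonseparating curves, so it preserves $\rho$. It is transitive on those curves, one of which is the good curve $b_j$. Thus they are all good, and the whole group lies in $N_\rho$. It contains an element $\sigma$ interchanging the two handles.

For (d), note that handle pushes of $T_i$ preserve $\rho$, by (P3). By (b), the rule $\rho(u)\mapsto P(u)$ defines an anti-homomorphism
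$$\Gamma\longrightarrow\mathrm{Stab}(\rho)/N_\rho.$$
It suffices to show that its image is abelian.

By $(\star)$, any element of $\Gamma$ is the value of a loop $v$ avoiding $T_j$. Then $Q=\sigma P(v)\sigma^{-1}$ is a handle push of $T_j$ supported away from $T_i$, and $Q\equiv P(v)$ modulo $N_\rho$. When the null handle $T_j$ is collapsed to a point, $Q$ becomes isotopic to the identity relative to the capping disc of $T_i$. So $\rho(Q(u))=\rho(u)$ for all $u\in\pi_1\overline R$. By (P2) and (b),
$$QP(u)Q^{-1}\equiv P(Q(u))\equiv P(u)\pmod{N_\rho}.$$
Thus $P(u)$ and $P(v)$ commute modulo $N_\rho$. ∎

### 5.4. The realization result

**Proposition 10.** *Let $\Gamma=\langle x_1,\dots,x_r\rangle$ and $g\ge\max(2r,r+2)$. Let $z$ be central in $\Gamma$. Assume that either*

*(i) $z\in[\Gamma,\Gamma]$, or*

*(ii) $r=1$, $z=x_1$ and $z^{g-1}=1$.*

*Then there are an epimorphism $\rho:\pi\to\Gamma$ and a $\rho$-relator $W$ with $\omega(W)=z$.*

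*Proof.* Define $\rho$ by an adapted basis with tuple
$$(x_1,\dots,x_r,\ x_1\cdots x_r,\ 1,\dots,1,\ z)\ \text{ in case (i)},\qquad(1,\dots,1,z)\ \text{ in case (ii)}.$$
In both cases good curves exist, by Lemma 7.

View $\Sigma$ as a torus containing $a_g$ and $b_g$, with $T_1,\dots,T_{g-1}$ attached in place of $g-1$ discs. On this torus choose disjoint, coherently oriented parallel copies $\beta_0,\dots,\beta_{g-1}$ of $a_g$. Arrange that the annulus between $\beta_{i-1}$ and $\beta_i$ contains the $i$-th disc, and that the remaining annulus contains $*$. Since each $\partial T_i$ is null, each $\beta_i$ has value $z$. Put
$$K_i=t_{\beta_{i-1}}t_{\beta_i}^{-1}\qquad(1\le i\le g-1).$$

By (P1), $K_i$ is a handle push of $T_i$ along a loop of value $z^{\epsilon}$, where $\epsilon=\pm1$ is independent of $i$. By (3), $K_i$ preserves $\rho$. Moreover,
$$K_1\cdots K_{g-1}=t_{\beta_0}t_{\beta_{g-1}}^{-1}$$
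is a point push $\mathrm{inn}(w)$ with $\rho(w)=z^{\pm1}$. By Lemma 6, applied to $w$ or $w^{-1}$, it suffices to show that this product lies in $N_\rho$.

*Case (ii).* Lemma 9 applies to any two distinct indices at most $g-1$. For $i>1$, choose $\sigma\in N_\rho$ interchanging $T_1$ and $T_i$. Both $\sigma K_1\sigma^{-1}$ and $K_i$ are handle pushes of $T_i$ along loops of value $z^\epsilon$. By Lemma 9(b), $K_i\equiv K_1$ modulo $N_\rho$.

The product is therefore congruent to $K_1^{g-1}$. This is a handle push along a loop of value $z^{\epsilon(g-1)}=1$, so it lies in $N_\rho$.

*Case (i).* We show that each $K_i$ lies in $N_\rho$. Fix $i\le g-1$. Deleting entries $i$ and $g$ leaves a standard tuple, because any $r$ of the elements $x_1,\dots,x_r,x_1\cdots x_r$ form a standard tuple. Change the basis, keeping $T_i$ fixed, so that the $g$-th entry becomes $1$ and the other entries are unchanged. The curves $\beta_k$ and the class $K_i$ stay as defined above. Now $(\star)$ holds with $j=g$.

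By (P3) there is a foot push $\Theta=P(v)$ of $b_i$ such that $\rho'=\rho\Theta$ satisfies $\rho'(a_i)=1$. Condition $(\star)$ holds for $\rho'$. The loop along which $K_i$ pushes $T_i$ still has value $z^\epsilon\in[\Gamma,\Gamma]$ under $\rho'$. Lemma 9(d) gives $K_i\in N_{\rho'}$. By (4),
$$\Theta K_i\Theta^{-1}\in N_\rho. \tag{5}$$

On the other hand, $K_i$ is supported away from $b_i$, so $K_i\Theta K_i^{-1}=P(K_i(v))$ by (P2). The curves $\beta_{i-1}$ and $\beta_i$ have the same central value. Together they cut off a subsurface, so they have the same algebraic intersection with $v$. Formula (3), applied in $\overline R$, gives $\rho(K_i(v))=\rho(v)$. Thus $K_i\Theta K_i^{-1}\Theta^{-1}$ is a foot push along a null loop, and Lemma 9(a) gives
$$K_i\Theta K_i^{-1}\Theta^{-1}\in N_\rho. \tag{6}$$
Multiplying (6) by (5) gives $K_i\in N_\rho$. ∎

## 6. Proofs of Theorem C and of Theorem A for $m=1$

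*Proof of Theorem C(1).* Choose $s\equiv1\pmod 6$ with $s-6>2k$. Let $\Gamma$ be the fundamental group of the Brieskorn homology sphere $\Sigma(2,3,s)$. This group is perfect. It has two generators, because the manifold is obtained by Dehn surgery on a trefoil.

By Milnor [Mi], $\Gamma$ is the commutator subgroup, of index $s-6$, of the preimage in $\widetilde{\mathrm{PSL}}_2(\mathbb R)$ of the $(2,3,s)$ triangle group. That triangle group is perfect and has trivial center. Hence the center of $\Gamma$ is generated by $z=\zeta^{s-6}$, where $\zeta$ generates the center of $\widetilde{\mathrm{PSL}}_2(\mathbb R)$.

For $g\ge4$, Proposition 10(i) gives a $\rho$-relator $W$ with $\omega(W)=z$. By Hurwitz moves, write $W\sim V_1\cdots V_l$ with each $V_j$ prime. These are $\rho$-relators, and $\prod_j\omega(V_j)=z$. So one of them, say $V$, has $\omega(V)=z^e$ with $e\ne0$. Let $f:X\to S^2$ be its fibration. Then $\rho$ induces a homomorphism $\pi_1(X\setminus F)\to\Gamma$ sending a meridian to $z^e$.

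Suppose a closed connected oriented surface of genus $k'\le k$ maps to $X$ with intersection number $n$ with $F$. Make the map transverse to $F$ and remove discs about the intersection points. Since the meridian is central, the surface relation shows that
$$z^{en}=\zeta^{(s-6)en}$$
is a product of $k'$ commutators. The Milnor–Wood inequality [W] then gives
$$(s-6)|en|\le\max(0,2k'-2).$$
As $s-6>2k$, this forces $n=0$.

It remains to prove minimality. Choose a symplectic form on $X$ taming an almost complex structure $J$ for which $f$ is holomorphic [Go]. The class of a symplectic $(-1)$-sphere would be represented by a nonempty union of nonconstant $J$-holomorphic spheres [Mc]. By the previous paragraph, each such sphere has degree zero over the base, so it lies in a fiber.

Every component of every fiber has geometric genus at least one, so this is impossible. Hence $X$ is symplectically minimal, and therefore smoothly minimal [Li]. ∎

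*Proof of Theorem A for $m=1$.* A prime fibration has a unique prime decomposition with one summand. We show that the examples of Theorem C(1) have infinitely many homotopy types as $k\to\infty$.

For a fixed homotopy type, $H_2(X;\mathbb Z)$ is generated by finitely many maps of closed connected oriented surfaces, of genus at most some $k_0$. The fiber class of any fibration on such a manifold is not torsion, since the canonical class $K$ satisfies $K\cdot F=2g-2\neq0$. By Poincaré duality, one of these surfaces has nonzero intersection with $F$. So this homotopy type cannot occur in Theorem C(1) for $k\ge k_0$. ∎

*Proof of Theorem C(2).* Suppose $[F]=dA$ modulo torsion. Then $A^2=0$. Since $K$ is characteristic, $K\cdot A=(2g-2)/d$ is an even integer. Hence $d\mid g-1$.

Conversely, let $g\ge3$ and $d\mid g-1$. Apply Proposition 10(ii) to $\Gamma=\mathbb Z/d$. This gives a $\rho$-relator $W$ such that $\omega(W)$ generates $\Gamma$.

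For this $\rho$, the curves $a_1,b_1$ are null and $b_1$ is good. By Lemma 8 and (G), $\ker\rho$ is normally generated by good curves. Finitely many suffice, since $\Gamma$ is finitely presented. For each of them, append to $W$ a $\rho$-relator that contains it and has $\omega=1$.

The resulting fibration has $\pi_1(X\setminus F)\cong\mathbb Z/d$, generated by the meridian. Thus $X$ is simply connected. The exact sequence
$$H_2(X;\mathbb Z)\xrightarrow{\ \cdot F\ }\mathbb Z\longrightarrow H_1(X\setminus F;\mathbb Z)=\mathbb Z/d\longrightarrow0$$
shows that the intersection numbers with $F$ are exactly the multiples of $d$. By Poincaré duality, $[F]$ has divisibility exactly $d$. ∎
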